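\documentclass[onecolumn,pre,amsmath,amssymb]{revtex4-2}
\usepackage{bm,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\vx}{{\bm x}}
\newcommand{\vy}{{\bm y}}
\newcommand{\vxi}{{\bm\xi}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Anharmonic Level-Set Percolation on Complex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve level-set percolation for fields with arbitrary even, differentiable, strictly convex pair and site potentials, massive or massless, on locally tree-like networks whose large sets expand. These networks include the giant components of all supercritical configuration models of finite mean degree. We prove that cavity equations for two families of functions give, at every level, the size of the unique giant cluster and the local percolation probabilities, and that the transition is continuous. For configuration models with couplings and non-zero masses bounded above and below, we locate the critical level $h_c$ by a linear stability analysis and show that it is always finite. For massless fields we show that $h_c>0$ and that the giant cluster vanishes linearly at $h_c$, whatever the potential and the degree distribution. For the pair potential $K|t|^p$ on random $c$-regular graphs, $h_c\sim(\ln c/(Kc))^{1/p}$ at large $c$. The Gaussian problem is a special case. The scalar cavity equations previously proposed for it strictly underestimate $h_c$ on random regular graphs.
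\end{abstract}
\maketitle

\section{Introduction}

A real-valued field on a network singles out, for each level $h$, the vertices at which it is at least $h$. One would like to know for which $h$ these vertices form a giant cluster, how large that cluster is, and how likely a given vertex is to belong to it. In contrast to Bernoulli percolation, the occupation variables are correlated. They do not even form a Markov field when the underlying field does.

The rigorous theory on sparse networks concerns Gaussian fields. Sznitman \cite{Sz16} characterized the critical level on regular trees by an eigenvalue condition. Ab\"acherli and \v{C}ern\'y \cite{AC20}, Conchon-Kerjan \cite{CK23} and \v{C}ern\'y \cite{Ce23} established the transition and the giant cluster on random regular graphs and tree-like regular expanders. The near-critical regime on regular trees is treated in \cite{CL23}, and bounds on the critical level of Galton--Watson trees are given in \cite{AS18,DGP22}. Goswami and Pal \cite{GP26} have recently studied the metric-graph Gaussian field on bounded-degree expanders. For non-Gaussian gradient fields, Rodriguez \cite{Ro16} obtained percolative and non-percolative phases on $\mathbb Z^d$ for uniformly convex potentials and perturbations of them.

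For heterogeneous networks, K\"uhn \cite{Ku24} proposed a non-rigorous cavity solution of the Gaussian problem, with one percolation probability per directed edge. He named anharmonic fields, and the stability analysis in the thermodynamic limit, as problems for future work. His derivation assumes that, once $x_j\ge h$ is known, the value at a neighbor $i$ has no further influence on the connections beyond $j$. This is an approximation, since $x_i$ affects the amount by which $x_j$ exceeds $h$.

Here we give an exact solution, with proofs, for all even, differentiable, strictly convex potentials. No upper or lower bound on their curvature is required. We are not aware of an earlier determination of the threshold or the giant cluster for such fields, even on random regular graphs. The proofs adapt the coupling of Funaki and Spohn \cite{FS97}, mass transport on trees \cite{Ha97,AL07}, the sprinkling argument of Alon, Benjamini and Stacey \cite{ABS04}, and cluster reflections \cite{Wo89,CP20}.

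Section~\ref{secModel} defines the problem and gives its solution for individual large networks. Section~\ref{secLimit} treats configuration models and random regular graphs. Section~\ref{secRes} collects results on the location and nature of the transition, and Sect.~\ref{secSum} discusses their scope. The longer proofs are in the appendices.

\section{Anharmonic Level-Set Percolation on Complex Networks}
\label{secModel}

\subsection{The Problem}

Let $G_N$ be a connected network with $N$ vertices, degrees $k_i$, edge weights $K_{ij}>0$ and masses $\mu_i\ge0$. The field has density proportional to $\re^{-\cS(\vx)}$, where
\be
\cS(\vx)=\sum_i\mu_iU(x_i)+\sum_{\text{edges }ij}K_{ij}V(x_i-x_j).
\ee
Throughout, $U$ and $V$ are even, continuously differentiable and strictly convex on $\R$, with $U(0)=V(0)=0$. Examples are $t^2+t^4$, $|t|^p$ with $p>1$, $\cosh t-1$ and $\sqrt{1+t^2}-1$. The model of \cite{Ku24} is $U=V=t^2/2$. If all masses vanish, the field is defined up to an additive constant. We fix this constant by setting the median of the $x_i$ to zero.

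We make two assumptions as $N\to\infty$.
\begin{itemize}
\item[(A1)] Seen from a uniformly chosen vertex $o$, the weighted network converges locally in distribution to a random tree $(T,o)$ with positive edge weights. The degrees are uniformly integrable, and $\E[\mu_o+\sum_jK_{oj}]<\infty$ on $T$. Either all masses on $G_N$ vanish (the massless case), or $\PP(\mu_o>0)>0$ on $T$ (the massive case).
\item[(A2)] For each $\epsilon>0$ there is $\delta>0$ such that, for large $N$, every vertex set of size between $\epsilon N$ and $N/2$ has at least $\delta N$ boundary edges.
\end{itemize}
Hubs, leaves, long chains and degree correlations are allowed.

A vertex is \emph{open} if the field there is at least $h$. Let $\mathcal C_1$ and $\mathcal C_2$ be the two largest open clusters, and let $g_i^N=\PP(i\in\mathcal C_1)$.

\subsection{Single Instance Cavity Analysis}

For neighbors $i,j$ in $T$, the \emph{branch} $T_j^{(i)}$ consists of the edge $ij$ and the component of $j$ in $T\setminus i$. It exerts an effective potential $W_j^{(i)}$ on $i$. These potentials obey
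\be
W_j^{(i)}=\cF_{K_{ij}}\big[\Phi_j^{(i)}\big],\qquad
\Phi_j^{(i)}=\mu_jU+\sum_{\ell\in\partial j\setminus i}W_\ell^{(j)},\qquad
\re^{-\cF_K[\Phi](t)}=\frac{\int\re^{-KV(t-s)-\Phi(s)}\rd s}{\int\re^{-KV(s)-\Phi(s)}\rd s}.
\label{cavW}
\ee
Put $\Phi_i=\mu_iU+\sum_{j\in\partial i}W_j^{(i)}$. Call a solution \emph{regular} if all $W_j^{(i)}$ are even and convex and no $\Phi_i$ vanishes identically. A regular solution defines a tree-indexed Markov chain $\vxi$ with marginals and transition densities
\be
P_i(t)\propto\re^{-\Phi_i(t)},\qquad P_j^{(i)}(s|t)\propto\re^{-K_{ij}V(t-s)-\Phi_j^{(i)}(s)}.
\label{chain}
\ee
Its density on a finite subtree is proportional to the Boltzmann weight of that subtree times a factor $\re^{-W}$ for each attached branch. It is therefore a Gibbs measure. Since $V$ is convex, $P_j^{(i)}(\cdot|t)$ increases stochastically with $t$.

\begin{theorem}\label{thField}
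Under (A1) and (A2), Eqs.~\eqref{cavW} have a regular solution that is a function of the unrooted tree $T$. Every regular solution that is jointly unimodular with $T$ (see Appendix~\ref{appTrees}) equals it almost surely. The empirical distribution over $i$ of the rooted networks $(G_N,i,\vx)$ converges in probability to the law of $(T,o,\vxi)$.
\end{theorem}

The proof is in Appendix~\ref{appField}. From now on $W$ and $\vxi$ refer to this solution.

Let $u_j^{(i)}(t)$ be the probability, given $T$ and $\xi_i=t$, that $j$ starts an infinite open path within $T_j^{(i)}$. The branches at a vertex are independent given the field there, so
\be
u_j^{(i)}(t)=\int_h^\infty P_j^{(i)}(s|t)\,g_j^{(i)}(s)\,\rd s,\qquad
g_j^{(i)}(s)=1-\prod_{\ell\in\partial j\setminus i}\big(1-u_\ell^{(j)}(s)\big).
\label{cavg}
\ee
Iteration from $u\equiv1$ gives the probabilities of open paths of increasing length. Hence $u$ is the largest solution with values in $[0,1]$, and it is non-decreasing in $t$. The local and mean percolation probabilities on $T$ are
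\be
g_i=\int_h^\infty P_i(t)\Big[1-\prod_{j\in\partial i}\big(1-u_j^{(i)}(t)\big)\Big]\rd t,\qquad\theta(h)=\E g_o.
\label{gi}
\ee
In the equations of \cite{Ku24}, the function $g_j^{(i)}(s)$ is replaced by a constant.

\begin{theorem}\label{thGiant}
Under (A1) and (A2), $\theta$ is continuous on $\R$. For every $h$,
\be
|\mathcal C_1|/N\to\theta(h),\qquad|\mathcal C_2|/N\to0\qquad\text{in probability}.
\ee
Moreover, $G_N$ marked by the $g_i^N$ converges locally to $T$ marked by the $g_i$. In particular, the distribution of local percolation probabilities converges to the law of $g_o$.
\end{theorem}

The proof is in Appendix~\ref{appGiant}. We set $h_c=\sup\{h:\theta(h)>0\}$. By continuity, there is a giant cluster exactly when $h<h_c$.

\subsection{Percolation Threshold}

Linearizing Eqs.~\eqref{cavg} at zero gives a non-backtracking matrix whose entries are integral operators,
\be
(B\psi)_j^{(i)}(t)=\sum_{\ell\in\partial j\setminus i}\int_h^\infty P_\ell^{(j)}(s|t)\,\psi_\ell^{(j)}(s)\,\rd s,\qquad t\ge h.
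\ee
It yields a criterion of the kind known for branching random walks \cite{BZ09}.

\begin{proposition}
Almost surely, $h<h_c$ if and only if $B\psi\ge\lambda\psi$ for some $\lambda>1$ and some uniformly bounded, non-zero family $\psi\ge0$.
\end{proposition}

\begin{proof}
Given such a $\psi$, Eqs.~\eqref{cavg} map $g=\epsilon\psi$ to at least $1-\re^{-\lambda\epsilon\psi}$. This is at least $\epsilon\psi$ for small $\epsilon$, so the largest solution is non-zero. Conversely, let $h<h_c$. By Lemma~\ref{lemRobust} below, infinite clusters survive the independent deletion of vertices with some probability $\eta>0$. The cavity probabilities of the diluted system are then non-zero, and a union bound gives $g\le(1-\eta)Bg$.
\end{proof}

\section{Thermodynamic Limit}
\label{secLimit}

\subsection{Probabilistic Self-Consistency}

Consider a configuration model, obtained by uniform pairing of half-edges, whose degree distribution and mean degree converge to $p_k$ and $\langle k\rangle=\sum_kkp_k<\infty$. Assume $\sum_kk(k-2)p_k>0$. Let the weights and the masses be independent i.i.d.\ families with finite means. We take $G_N$ to be the largest component, so that $\theta$ is measured relative to its size. The limit $T$ is the associated Galton--Watson tree, conditioned to be infinite. Equations \eqref{cavW} become
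\be
W\stackrel{d}{=}\cF_K\Big[\mu U+\sum_{\ell=1}^{k-1}W_\ell\Big].
\label{rde}
\ee
Here $k$ has law $kp_k/\langle k\rangle$, the $W_\ell$ are copies of $W$, and all variables on the right are independent.

\begin{proposition}\label{prCM}
Theorems~\ref{thField} and~\ref{thGiant} hold for these networks, in probability. Among laws of even convex functions, Eq.~\eqref{rde} has exactly one solution other than $W\equiv0$. It is the law of the potential of an unconditioned branch, and $W_j^{(i)}$ and $u_j^{(i)}$ depend only on $T_j^{(i)}$.
\end{proposition}

For the finer results we assume:
\begin{itemize}
\item[(B)] The weights, and in the massive case the masses, take values in a compact subset of $(0,\infty)$.
\end{itemize}
The mean response of Eqs.~\eqref{cavg} to a small uniform perturbation of the zero solution, and its growth rate, are
\be
z_n(h)=\E\int_h^\infty P_j^{(i)}(s|h)\,(B^{n-1}1)_j^{(i)}(s)\,\rd s,\qquad
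\lambda(h)=\limsup_{n\to\infty}z_n(h)^{1/n}\in[0,\infty].
\ee
The expectation is over an unconditioned branch. Thus $z_n$ is the mean number of open paths of $n$ vertices that start at $j$ within that branch, given $\xi_i=h$.

\begin{theorem}\label{thLambda}
For configuration models satisfying (B), $h<h_c$ if and only if $\lambda(h)>1$.
\end{theorem}

Both statements are proved in Appendix~\ref{appCM}. Neither needs a second moment of the degrees.

\subsection{Random Regular Graphs}

For degree $c\ge3$ and uniform $K$ and $\mu$, there is a single potential. It is the unique non-zero even convex solution of $W=\cF_K[\mu U+(c-1)W]$. The operator $(Q\psi)(t)=\int_h^\infty P(s|t)\psi(s)\rd s$ is self-adjoint on $L^2([h,\infty),P_o)$, and $z_n=(c-1)^{n-1}\langle\phi,Q^{n-1}1\rangle$ with $\phi=P(\cdot|h)/P_o\in L^2$. The kernel is positive, and functions bounded by a multiple of $\min(\phi,1)$ are dense. The spectral theorem therefore gives $\lambda(h)=(c-1)\|Q\|$.

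The function $Q1$ is strictly increasing, so the constant function is not an eigenfunction. Its Rayleigh quotient is thus smaller than $\|Q\|$, that is,
\be
\lambda(h)>(c-1)\,\PP(\xi_j\ge h\,|\,\xi_i\ge h).
\label{rayleigh}
\ee
The threshold proposed in \cite{Ku24} is the level at which the right-hand side equals one. By Theorem~\ref{thLambda} it lies strictly below $h_c$, for every $c$, $K$ and $\mu$. For the massless Gaussian field, the criterion $(c-1)\|Q\|>1$ is that of Sznitman \cite{Sz16}.

\section{Results}
\label{secRes}

In this section the network is a configuration model satisfying (B).

\subsection{Finiteness of the Critical Level}

\begin{theorem}\label{thFinite}
The critical level is finite. With $w(h)=\E\re^{-W(h)}$, there is no giant cluster at a level $h>0$ for which
\be
\bar\lambda(h):=\E\big[\re^{-\mu U(h)}\big]\sum_{k\ge2}\frac{k(k-1)p_k}{\langle k\rangle}\,w(h)^{k-2}<1.
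\label{upper}
\ee
\end{theorem}

\begin{proof}
Given $T$, the field on a path has the pair interactions of that path and even convex site potentials $\Psi_r$, each the sum of a mass term and the potentials of the side branches. Lowering the whole path by $h$ leaves the pair terms unchanged, and $\Psi_r(t)\ge\Psi_r(t-h)+\Psi_r(h)$ for $t\ge h$. So the path is open with probability at most $\prod_r\re^{-\Psi_r(h)}$. The side branches are independent, so the mean number of open paths of $n$ edges from $o$ is at most $C\bar\lambda^{n-1}$.

As $h\to\infty$, $\bar\lambda\to0$ in the massive case. In the massless case $w(h)$ decreases to the extinction probability of a branch. Then $\bar\lambda$ tends to the slope of the offspring generating function at that fixed point, which is less than one. Finally, $h_c>-\infty$ by Lemmas~\ref{lemExcess} and~\ref{lemErg}(b), since the open set has more edges than vertices when $h$ is very negative.
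\end{proof}

\subsection{Percolation at Positive Levels}

\begin{theorem}\label{thPos}
If the field is massless, or if $\langle k^2\rangle=\infty$, then $h_c>0$.
\end{theorem}

When $\langle k^2\rangle=\infty$ this follows from Theorem~\ref{thLambda}. At $h=0$ each step of an open path continues with probability at least $1/2$, so $z_n(0)=\infty$ for $n\ge2$. The remaining case is proved in Appendix~\ref{appPos}. By symmetry, both signs of the field then have giant clusters.

\subsection{Near-Critical Behavior}

\begin{theorem}\label{thBeta}
Suppose that $h_c>0$ or $\langle k^3\rangle<\infty$. Then there is $C<\infty$ such that, for $h<h_c$ close to $h_c$,
\be
C^{-1}(h_c-h)\le\theta(h)\le C(h_c-h).
\ee
In particular this holds for every massless field and every degree distribution.
\end{theorem}

The proof is in Appendix~\ref{appBeta}. For Bernoulli percolation on scale-free networks the exponent depends on the degree distribution \cite{CBH02}. Here the neighbors of a hub hold it near zero, so that it reaches a positive level with a probability exponentially small in its degree.

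\subsection{Results for Random Regular Graphs}

\begin{theorem}\label{thLarge}
For $V(t)=|t|^p$ with $p>1$, $\mu=0$ and any $K=K(c)>0$, the critical level on random $c$-regular graphs satisfies
\be
h_c=(1+o(1))\Big(\frac{\ln c}{Kc}\Big)^{1/p}\qquad\text{as }c\to\infty.
\ee
\end{theorem}

The proof is in Appendix~\ref{appLarge}. For $p=2$ this confirms the leading order found in \cite{Ku24} at zero mass, despite the strict inequality \eqref{rayleigh}.

\section{Summary and Discussion}
\label{secSum}

Equations \eqref{cavW}--\eqref{gi} determine the giant cluster and the local percolation probabilities exactly, for Gaussian and anharmonic fields alike. Both kinds of message must be functions of the field. For massless fields on configuration models satisfying (B), the transition occurs at a finite positive level and has exponent one, independently of the potential and of the degree distribution.

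Several questions remain. We prove uniqueness of the solution of Eq.~\eqref{rde}, but not convergence of its forward iteration. Theorem~\ref{thBeta} gives no amplitude, and it excludes massive fields with $h_c\le0$ and $\langle k^3\rangle=\infty$. Our bound on the second cluster is $o(N)$, whereas a logarithmic bound is known for the Gaussian field on random regular graphs \cite{CK23}. Finally, non-convex potentials can have several Gibbs states, and a solution for them would have to identify the state selected by the finite network.

\appendix

\section{Identities on Trees}
\label{appTrees}

A marked version of $(T,o)$ is \emph{unimodular} if it obeys the mass transport principle: under any root-independent rule by which vertices send mass to each other, the root has equal expected inflow and outflow. Local limits of finite networks are unimodular. The property is preserved by weak limits, by adding i.i.d.\ marks, and by joining markings independently given $T$. What holds almost surely at the root holds almost surely at every vertex. See \cite{AL07} for these facts. The next three lemmas are variants of arguments in \cite{Ha97,AL07,Sa21}.

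Let $A$ be a unimodular random subgraph of $T$ with degrees $k_i^A$. Let $d_i^A$ count the edges at $i$ that start an infinite self-avoiding path in $A$. Put
\be
e(A)=\E\big[\chi_{\{o\in A\}}(k_o^A/2-1)\big],\qquad\cE(A)=\tfrac12\E(d_o^A-2)_+ .
\ee
Thus $e(A)$ is the density of edges minus that of vertices, and $\cE$ increases with $A$.

\begin{lemma}\label{lemExcess}
We have $e(A)\le\cE(A)$, with equality if $A$ has no finite components.
\end{lemma}

\begin{proof}
A finite component has one more vertex than it has edges, so by mass transport finite components contribute negatively. In an infinite component each edge leads to infinity in one or both directions. Charge a one-way edge to the endpoint from which it leads to infinity, and charge half of a two-way edge to each endpoint. A vertex with $d^A=1$ is charged $1$, and a vertex with $d^A\ge2$ is charged $d^A/2$. Mass transport gives the claim.
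\end{proof}

\begin{lemma}\label{lemErg}
(a) If $G_N$ with deterministic marks converges locally, every root-independent event in the limit has probability $0$ or $1$. (b) $\E k_o>2$, and $T$ almost surely has a vertex with three infinite branches.
\end{lemma}

\begin{proof}
(a) Approximate the event by a local event whose boundary has probability zero. The vertices of $G_N$ at which the latter holds have nearly the right density. Every boundary edge of this set corresponds, in the limit, to an error of approximation at one endpoint. By uniform integrability these edges have arbitrarily small density, so (A2) excludes a probability in $(0,1)$.

(b) If $\E k_o\le2$, then $G_N$ is a spanning tree plus $o(N)$ edges, and its maximal degree is $o(N)$. Removing the extra edges and a centroid of the tree leaves pieces of size at most $N/2$. Some union of them has size between $N/4$ and $N/2$, contradicting (A2). Now apply Lemma~\ref{lemExcess} to $A=T$, and use (a).
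\end{proof}

\begin{lemma}\label{lemLive}
Let some branches be declared live by a root-independent rule depending on $T$, so that $T_j^{(i)}$ is live if and only if some $T_\ell^{(j)}$ with $\ell\ne i$ is live. Then almost surely either no branch is live or every infinite branch is live.
\end{lemma}

\begin{proof}
If one branch is live, there is a ray of live branches, and every branch containing a tail of this ray is live. The set $H$ of vertices with at least two live branches is connected. If $H$ were empty, each vertex would have one live branch and each edge one live direction. Mass transport would give $\E k_o=2$, which Lemma~\ref{lemErg} excludes. Send unit mass from each vertex to the nearest vertex of $H$. No vertex can receive infinite mass, so every infinite branch meets $H$ and is therefore live.
\end{proof}

We also need bounds on $W=\cF_K[\Phi]$ for even convex $\Phi$ with $\Phi(0)=0$. Write $f=\re^{-KV}$. The function $W$ is even, convex by Pr\'ekopa's theorem, and differentiable because $f'$ is integrable. The function $\re^{-\Phi}$ is a mixture of indicators of intervals $[-a,a]$, $0<a\le\infty$, and
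\be
2\min(a,1)f(|t|+1)\le\int_{-a}^af(t-s)\,\rd s\le\int_{-a}^af(s)\,\rd s\le\min(2a,\|f\|_1).
\label{layer}
\ee
Hence, with $C(K)$ continuous in $K>0$,
\be
0\le W(t)\le KV(|t|+1)+C(K).
\label{Wbound}
\ee
The middle inequality in \eqref{layer} is strict for $t\ne0$ and finite $a$. So if $\Phi\not\equiv0$, then $W(t)>0$ for $t\ne0$ and $W(t)\to\infty$ as $|t|\to\infty$. Under (B), convexity and \eqref{Wbound} give
\be
W(t)\le C|t|\quad(|t|\le1),\qquad P_i(t)\le Ck_i\,\re^{-\Phi_i(t)}\quad(t\in\R).
\label{Pbound}
\ee
Here and below, $C$ denotes a positive constant that may change from line to line.

\section{The Local Limit of the Field}
\label{appField}

We prove Theorem~\ref{thField}. Let $T$ carry further marks $m$. Call a field $\vx$ \emph{admissible} if $(T,m,\vx)$ is unimodular, $\vx$ is a Gibbs field given $(T,m)$, and
\be
\E\Big[\mu_o|U'(x_o)|+\sum_jK_{oj}|V'(x_o-x_j)|\Big]<\infty.
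\label{force}
\ee

\subsection{Coupling}

\begin{lemma}\label{lemCouple}
Two admissible fields $\vx,\vy$ over the same $(T,m)$ have a unimodular coupling in which $x_i-y_i$ does not depend on $i$. In the massive case it vanishes.
\end{lemma}

\begin{proof}
We adapt the method of \cite{FS97}, using only one-dimensional diffusions. The unimodular couplings form a non-empty, convex, weakly compact set. Fix $\tau>0$ and update a coupling as follows. Give the vertices independent uniform labels, and select $i$ if its label exceeds those of its neighbors. This has probability $1/(k_i+1)$. At each selected vertex run
\be
\rd x_i=-F_i(\vx)\,\rd t+\sqrt2\,\rd b_i,\qquad F_i=\partial\cS/\partial x_i,
\ee
for time $(k_i+1)\tau$, and do the same for $\vy$ with the same Brownian motion $b_i$.

Since $F_i$ is continuous and increasing in $x_i$, the solution exists for all times, is unique, and depends continuously on the data. It preserves the conditional Gibbs law of $x_i$. The update is thus a continuous affine map of the set of couplings into itself. Averaging its iterates gives a fixed point $\pi_\tau$.

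Let $z_i=x_i-y_i$ and $\rho(z)=\sqrt{1+z^2}$. Under $\pi_\tau$, the change of $\rho(z_o)$ in one update is integrable by \eqref{force}. It is a difference of two identically distributed variables, so truncation shows that its mean is zero. Therefore
\be
\int_0^1\E_{\pi_\tau}\Big[\rho'\big(z_o(t_r)\big)\big(F_o(\vx(t_r))-F_o(\vy(t_r))\big)\Big]\rd r=0,\qquad t_r=r(k_o+1)\tau,
\ee
where only the coordinate at $o$ evolves.

As $\tau\to0$, $x_o(t_r)\to x_o$ in probability. Also $F_o(\vx(t_r))\to F_o(\vx)$ in $L^1$, since these variables all have the same law. These statements, and those for $\vy$, involve only the fixed marginals. So under any limit point of the $\pi_\tau$ we have $\E[\rho'(z_o)(F_o(\vx)-F_o(\vy))]=0$. By mass transport this reads
\be
\E\Big[\mu_o\rho'(z_o)\big(U'(x_o)-U'(y_o)\big)+\frac12\sum_jK_{oj}\big(\rho'(z_o)-\rho'(z_j)\big)\big(V'(x_o-x_j)-V'(y_o-y_j)\big)\Big]=0.
\ee
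Every term is non-negative. Strict convexity forces $z_o=z_j$ and $\mu_oz_o=0$. In the massive case $T$ contains a vertex of positive mass, by Lemma~\ref{lemErg}(a).
\end{proof}

\subsection{Structure of admissible fields}

Let $\vx$ be admissible. By backward martingale convergence, the Gibbs measures in growing balls with boundary values $\vx$ converge almost surely to the conditional law of the field given its tail. This law is a Gibbs measure and does not depend on the center of the balls \cite[Chap.~7]{Ge11}.

Each finite-volume measure is described by convex potentials obeying \eqref{cavW}. Log-concave densities that converge weakly to a density converge almost everywhere \cite[Prop.~2]{CS10}. Here the limiting densities are positive, so by convexity their logarithms converge locally uniformly. Applied to one-site and two-site marginals, this shows that $\Phi_i$, $\Phi_i^{(j)}$ and their difference $W_j^{(i)}$ all converge. Consistency of the limiting marginals gives \eqref{cavW}. So the conditional law given the tail is the chain \eqref{chain} of a convex solution $W[\vx]$. The potential $W_j^{(i)}[\vx]$ is determined by the branch $T_j^{(i)}$ and the field on it.

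Now take two admissible fields, independent given $T$. They remain admissible with the marks $m=(W[\vx],W[\vy])$. The coupling of Lemma~\ref{lemCouple} preserves the laws of $(T,m,\vx)$ and $(T,m,\vy)$. Hence the two marks almost surely describe chains that are translates of each other, and equal in the massive case.

Apply this with $\vy=\vx'$ and with $\vy=-\vx'$, where $\vx'$ is an independent copy of $\vx$ given $T$. It follows that the chain of $W[\vx']$ is a translate of its mirror image, so exactly one translate is even. This even solution agrees for any two conditionally independent admissible fields. It is therefore a function $W$ of $T$ alone. We have shown that every admissible field has the form
\be
x_i=\xi_i+S,
\label{structure}
\ee
where $S$ does not depend on $i$ and, given $(T,m,S)$, $\vxi$ is the chain of $W$. In the massive case $S=0$.

\subsection{Finite networks}

Rescaling $\vx$ by a factor $a$ in the partition function and differentiating at $a=1^+$ gives, by Fatou's lemma,
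\be
\E\Big[\sum_i\mu_ix_iU'(x_i)+\sum_{ij}K_{ij}(x_i-x_j)V'(x_i-x_j)\Big]\le N.
\label{virial}
\ee
By (A1) few edges have very small weight. So the expected fraction of edges with $|x_i-x_j|>L$ is small for large $L$, uniformly in large $N$.

Let $M_N$ be the median. Fix $\epsilon$, take $\delta$ from (A2), and suppose that at most $\delta N/2$ edges have $|x_i-x_j|>L$. If $\epsilon N$ vertices lie above $M_N+nL$, each of the sets $\{i:x_i>M_N+rL\}$, $1\le r\le n$, has at least $\delta N/2$ boundary edges with $|x_i-x_j|\le L$. No such edge is counted twice, so $n\le C/\delta$. The same holds below the median. Thus $x_o-M_N$ is tight, \emph{with bounds independent of the masses}. In the massive case, \eqref{virial} also confines a positive fraction of the $x_i$, so $x_o$ itself is tight.

Put $\vx^*=\vx$ in the massive case. In the massless case put $x_i^*=x_i-x_v$, with $v$ an independent uniform vertex. Then $x_o^*$ is tight and, given $v$, $\vx^*$ is a Gibbs field away from $v$.

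Give $G_N$ any deterministic marks $m_i\in[0,1]$, and let $\mathcal L_N$ be the empirical distribution of $(G_N,i,m,\vx^*)$. These random measures are tight. We claim that any limit $\mathcal L$ in distribution is almost surely the law of an admissible field. It is unimodular, and \eqref{force} follows from \eqref{virial}, from $|V'(t)|\le V'(1)+tV'(t)$, and from the same bound for $U$.

For the Gibbs property, take a bounded continuous local function at $i$. Subtract its Gibbs average over a fixed ball around $i$, and call the difference $D_i$. Then $\E D_iD_j=0$ when $i$, $j$ and $v$ are far apart. Hence $N^{-1}\sum_iD_i\to0$ in $L^2$, which proves the claim.

So \eqref{structure} holds under $\mathcal L$, and $S$ is constant under $\mathcal L$ by Lemma~\ref{lemErg}(a). The law of $\xi_o$ is even and has a positive density. The median of $\vx^*$ therefore converges jointly to $S$. This proves the existence and convergence statements of Theorem~\ref{thField}. It also shows that, in the limit, $\vxi$ is the chain of $W$ even when conditioned on the marks $m$.

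\subsection{Uniqueness}

Let $\tilde W$ be a regular unimodular solution, and let $\vx$ be its chain. The difference $y=x_i-x_j$ across an edge has density proportional to $\re^{-K_{ij}V(y)}$ times a non-increasing function of $|y|$. Hence the mean of $K_{ij}yV'(y)$ is at most its value without that factor, which is $1$. Likewise the mean of $\mu_ix_iU'(x_i)$ is at most $1$. Thus $\vx$ is admissible with $m=\tilde W$, and \eqref{structure} applies. Since the chain determines its potentials, it remains to show that $S=0$ in the massless case.

By Lemma~\ref{lemLive}, $W_j^{(i)}\not\equiv0$ on every infinite branch. So $S$ can be read off from $W_j^{(i)}[\vx]$, and hence from the field on any infinite branch. Condition on $(T,\tilde W)$ and choose $i$ with two infinite branches. They are independent given $x_i$, so $S$ is a function of $x_i$. But $x_i=S+\xi_i$, where $\xi_i$ is independent of $S$ and has a positive density. Therefore $S$ is constant, and it is zero because $\vx$ is symmetric. \qed

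\section{The Giant Cluster}
\label{appGiant}

\begin{lemma}\label{lemRobust}
Let $A_n$ be jointly unimodular vertex sets increasing to $A=\{i:\xi_i\ge h\}$. Then the probability that $o$ lies in an infinite cluster of $A_n$ tends to $\theta(h)$.
\end{lemma}

\begin{proof}
Assume $\theta(h)>0$. Each $u_j^{(i)}$ is either zero or everywhere positive. By \eqref{cavg} and Lemma~\ref{lemLive}, it is positive on every infinite branch.

We first show that each infinite cluster has a vertex with $d^A\ge3$. Otherwise clusters with one or two ends occur. Given $T$, fix a vertex $v$ with three infinite branches. There is then a branch $T_j^{(i)}$, not containing $v$, within which the cluster of $j$ has exactly one end with positive probability. All transition densities are positive. So with positive probability, in addition, the path from $v$ to $i$ is open and two other branches of $v$ carry infinite open paths. Let every vertex send unit mass, shared equally, to the nearest vertices of its cluster with $d^A\ge3$. On the event just described some vertex receives infinite mass from $T_j^{(i)}$, which is impossible.

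Let $A'$ be the union of the infinite clusters of $A$ that contain no infinite cluster of any $A_n$. If $A'$ were non-empty with positive probability, then $e(A'\cap A_n)\to e(A')=\cE(A')>0$. By Lemma~\ref{lemExcess}, some $A'\cap A_n$ would have infinite clusters, a contradiction. Hence a vertex in an infinite cluster of $A$ eventually lies in one of $A_n$.
\end{proof}

Taking $A_n=\{\xi\ge h+1/n\}$ shows that $\theta$ is right-continuous. It is also non-increasing, and it is a decreasing limit of continuous functions, namely the probabilities of open paths of given length. So it is left-continuous too.

The next lemma adapts the sprinkling argument of \cite{ABS04}. It requires no decomposition of the field into independent parts.

\begin{lemma}\label{lemSprinkle}
Fix $a\in\R$ and $\epsilon,\eta\in(0,1)$. Obtain $\omega$ from $\{i:x_i^*\ge a\}$ by deleting vertices independently with probability $\eta$. With probability tending to one as $N\to\infty$ and then $n\to\infty$, all but $3\epsilon N$ of the vertices in $\omega$-clusters of size at least $n$ lie in a single cluster of $\{x^*\ge a\}$.
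\end{lemma}

\begin{proof}
If not, these $\omega$-clusters can be split into two groups, each of at least $\epsilon N$ vertices, that are not joined in $\{x^*\ge a\}$. Given $\omega$ and $v$ there are at most $2^{N/n}$ splits. Fix one.

By (A2) and Menger's theorem, the groups are joined by $\delta N$ edge-disjoint paths in $G_N$. At least half of them have at most $\ell=C/\delta$ vertices. By uniform integrability, for large $D$ at most $\delta N/4$ of the paths come within distance one of a vertex of degree above $D$. From the others, choose greedily $\delta'N$ paths that avoid $v$ and are at mutual distance at least three. Here $\delta'>0$ does not depend on $n$ or on the split.

Call $i$ bad if $|x_i^*|>L$, if $\mu_i>L$, or if an incident weight lies outside $[1/L,L]$. By tightness, the event $\mathcal B$ that more than $\delta'N/2$ vertices are bad has small probability when $L$ is large. This event does not depend on the split.

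Conditioning on $\omega$ multiplies the density of $\vx^*$ by single-site factors. They are $\chi_{\{x_i^*\ge a\}}$ on $\omega$ and $\chi_{\{x_i^*<a\}}+\eta\chi_{\{x_i^*\ge a\}}$ elsewhere. If we also condition on the field off the chosen paths, the paths are independent. Consider a path whose weights, masses and neighboring field values respect the bounds set by $L$. It lies in $\{x^*\ge a\}$ with probability at least $\eta^\ell$ times the corresponding Gibbs probability. By compactness this is at least some $q>0$.

Outside $\mathcal B$ there are at least $\delta'N/2$ such paths. The failure probability is therefore at most $\PP(\mathcal B)+2^{N/n}(1-q)^{\delta'N/2}$. Choose first $L$ and then $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thGiant}]
By Theorem~\ref{thField}, the fraction of vertices in open clusters of size at least $n$ converges to the corresponding probability on $T$. This decreases to $\theta(h)$ as $n\to\infty$. So $(|\mathcal C_1|+|\mathcal C_2|)/N\le\theta(h)+o(1)$ in probability.

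For the lower bound, use Lemma~\ref{lemRobust} to choose $\eta$ so that $\{\xi\ge h+\eta\}$, diluted with probability $\eta$, percolates from $o$ with probability above $\theta(h)-\epsilon$. For each $n$, the corresponding set on $G_N$ then has, with high probability, at least $(\theta(h)-\epsilon)N$ vertices in clusters of size at least $n$. In the massive case apply Lemma~\ref{lemSprinkle} with $a=h$. In the massless case $x_v$ is tight. So with probability as close to one as we wish, a fixed finite set of levels contains an $a$ for which
\be
\{x\ge h+\eta\}\subset\{x^*\ge a\}\subset\{x\ge h\}.
\ee
Apply the lemma to each of these levels. In both cases $|\mathcal C_1|\ge(\theta(h)-4\epsilon)N$ with high probability.

It follows that $\mathcal C_1$ and the union of clusters of size at least $n$ differ in a vanishing fraction of vertices, as $N\to\infty$ and then $n\to\infty$. Take the marks $m_i=g_i^N$ in Appendix~\ref{appField}, and pass to a convergent subsequence. For any bounded continuous local function $\varphi$ of the marked network,
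\be
\E[\varphi\,m_o]=\lim\frac1N\sum_i\varphi_i\,\PP(i\in\mathcal C_1)=\E[\varphi\,g_o].
\ee
Hence $m_o=g_o$ almost surely.
\end{proof}

\section{Stability Analysis for Configuration Models}
\label{appCM}

\subsection{Proof of Proposition~\ref{prCM}}

Local convergence in probability of the largest component is standard \cite{BR15}. For (A2) we use Theorem~2 of \cite{BR15}. Let $\varrho$ be the survival probability of the Galton--Watson tree. For each $\epsilon>0$ there is $\delta>0$ with the following property. If a degree sequence on $n>1/\delta$ vertices has frequencies $p_k'$ with $\sum_kk|p_k'-p_k|<\delta$, then, except with probability $2\re^{-\delta n}$, the largest component has size within $\epsilon n$ of $\varrho n$ and the second has size below $\epsilon n$.

Fix at most $2\eta n$ half-edges and condition on their being paired among themselves. The remainder is a configuration model, and by uniform integrability the theorem applies to it when $\eta$ is small. For small $\eta$ there are fewer than $\re^{\delta n/2}$ such choices. So with high probability, deleting any $\eta n$ edges leaves a component of size at least $(\varrho-\epsilon)n$. This gives (A2). Theorems~\ref{thField} and~\ref{thGiant} then apply along almost surely convergent subsequences.

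The map on laws defined by \eqref{rde} is weakly continuous, and its range is tight by \eqref{Wbound}. It has a fixed point by the Schauder--Tychonoff theorem. Any fixed point yields a unimodular solution of \eqref{cavW}: extend it consistently along edges directed towards the root, and compute the other potentials from \eqref{cavW}. In the massive case this solution is regular on infinite trees. In the massless case $\PP(W\equiv0)$ is a fixed point of the offspring generating function. Unless it is one, it is the extinction probability, and the solution is again regular.

By Theorem~\ref{thField}, there is thus at most one non-zero fixed point, and its potentials are functions of $T$. They are also independent of the rest of the tree given their own branch, so they are functions of that branch. The same then holds for $u$.

To obtain a non-zero fixed point in the massless case, take a weak limit of fixed points with uniform mass $\mu\downarrow0$. The laws of $\xi_o$ remain tight, because the bounds on $x_o-M_N$ in Appendix~\ref{appField} do not depend on the masses. So the limit is not $W\equiv0$. \qed

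\subsection{A comparison principle}

Assume (B), and let $R(t)=(t-|h|)_+$. Call a bounded function $\phi\ge0$ \emph{tame} if $\phi/R$ is non-increasing on $(|h|,\infty)$. Constants are tame. Tameness is preserved by sums, by bounded limits, and by multiplication with bounded non-negative functions that are non-increasing on $(|h|,\infty)$.

\begin{lemma}\label{lemTame}
If $\phi$ is tame and $f=\re^{-KV}$, then $(f*\phi)/(f*R)$ is non-increasing on $\R$, and $f*\phi$ is tame.
\end{lemma}

\begin{proof}
For $t<t'$, the composition formula for totally positive kernels \cite{Ka68} reads
\begin{multline}
(f*\phi)(t')(f*R)(t)-(f*\phi)(t)(f*R)(t')\\
=\iint_{s<s'}\big[f(t-s)f(t'-s')-f(t-s')f(t'-s)\big]\big[\phi(s')R(s)-\phi(s)R(s')\big]\rd s\,\rd s'.
\end{multline}
The first bracket is non-negative by log-concavity, and the second is non-positive. This proves the first claim. Let $Y$ have density $f/\|f\|_1$. For $y=t-|h|>0$ we have $(f*R)(t)/\|f\|_1=y+\E(Y-y)_+$. So $(f*R)/R$ is non-increasing there, which proves the second claim.
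\end{proof}

\begin{lemma}\label{lemEnd}
Consider a path $v_0,\dots,v_{n+1}$, $n\ge1$. Let $q(W)$ be the probability, given $\xi_{v_0}=h$, that $v_1,\dots,v_n$ are open, regarded as a function of the potential $W$ exerted by $v_{n+1}$ on $v_n$. Then
\be
q(0)/(Cn^2)\le q(W)\le Cn^2q(0),
\ee
where $C$ does not depend on the path or its side branches.
\end{lemma}

\begin{proof}
We have $q(W)=\int a\re^{-W}/\int b\re^{-W}$. Here $b(t)$ is the Boltzmann weight of $x_1,\dots,x_n$, including side branches, with $x_0=h$ and $x_n=t$, integrated over the other coordinates. The function $a$ is the same with the constraints $x_r\ge h$. By \eqref{Wbound}, it suffices to show that each of $a,b$ has a fraction at least $1/(Cn^2)$ of its integral in $[-|h|-1,|h|+1]$.

Both functions arise from $f(\cdot-h)$ by multiplications and convolutions that preserve tameness. In either case the normalized path weight is a Markov chain. Its transition densities are proportional to $f(t-s)\beta(s)$, with $\beta$ tame by the same recursion run backwards. Such a density is stochastically smaller than the one proportional to $f(t-s)R(s)$, which increases stochastically with $t$. So, with $y=R(t)$, the conditional mean of $R(s)$ is at most
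\be
\frac{\E(y+Y)_+^2}{\E(y+Y)_+}\le y+\frac{\E Y^2}{\E Y_+}.
\ee
Hence $\E R(x_n)\le Cn$. All of this also applies to the mirror image of the path. At least half of the integral therefore lies in $[-|h|-M,|h|+M]$, with $M=Cn$. Finally, the integral of a tame function over $[|h|,|h|+1]$ is at least $M^{-2}$ times its integral over $[|h|,|h|+M]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thLambda}}

Let $h<h_c$. By Lemma~\ref{lemRobust} there are $L$, $\eta>0$ and $k$ such that, with positive probability, $k_o=k$ and $o$ lies in an infinite cluster of $\{h\le\xi\le L\}$ diluted with probability $\eta$. By \eqref{Wbound}, $P_j^{(o)}(s|t)\le CP_j^{(o)}(s|h)$ for $s,t\in[h,L]$. That positive probability is thus at most $Ck(1-\eta)^nz_n$ for all $n$. Hence $\lambda(h)>1$.

Conversely, let $\lambda(h)>1$. In a branch $T_j^{(i)}$, consider the vertices $v$ at distance $n+1$ from $i$. For the path to $v$, put $q_v=q(0)/(Cn^2)$. This is a lower bound on $q(W)$ that does not depend on the branch starting at $v$. Lemma~\ref{lemEnd} also gives $\E\sum_vq_v\ge z_{n+1}/(Cn^4)$. We can therefore fix $n$ and $D$ so that $\nu:=\E\sum_vq_v>1$, where the sum is restricted to paths that use one of the first $D$ children at each step.

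Start from $\xi_i=h$ and generate the field by quantile transforms of independent uniform variables. Each value is then monotone in its parent's value. Let $a_r>0$ be the probability, averaged over the branch, that $j$ starts an open path of $r$ vertices.

Let $E_v$ be the event that the $n$ vertices between $i$ and $v$ are open, and that $v$ starts an open path of $r$ vertices when its branch is regenerated from the parent value $h$ with the same uniform variables. By monotonicity, $E_v$ implies an open path of $n+r$ vertices. Given the tree, the two conditions are independent. The second conditions concern disjoint, independent branches for different $v$. Inclusion--exclusion gives
\be
a_r\ge a_{n+r}\ge\nu a_r-D^{2n}a_r^2.
\ee
So $a_r\ge(\nu-1)D^{-2n}$ for all $r$, and $\theta(h)>0$. \qed

\section{Reflection Argument for Massless Fields}
\label{appPos}

We prove Theorem~\ref{thPos} for $\mu\equiv0$ and $\E k_o^2<\infty$. The argument applies to any network satisfying (A1), (A2) and (B). By continuity it suffices to show $\theta(0)>0$, so suppose $\theta(0)=0$.

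Fix a small $\epsilon>0$, and let $t^*=-2\epsilon-t$ be the reflection about $-\epsilon$. Following \cite{Wo89,CP20}, declare an edge with end values $t,s$ a \emph{bond} with probability $[1-f(t^*-s)/f(t-s)]_+$, independently. Bonds only join values on the same side of $-\epsilon$. The weight of a bond is invariant under reflecting both ends. The weight $\min\{f(t-s),f(t^*-s)\}$ of a non-bond is invariant under reflecting either end.

Let $y_j^{(i)}(t)$ be the probability, given $\xi_i=t$, that the bond cluster of $i$ is finite within $T_j^{(i)}$. Reflecting this finite cluster shows that $\re^{-W(t)}y(t)=\re^{-W(t^*)}y(t^*)$. By symmetry and our supposition, there are no infinite clusters below $-\epsilon$. Hence
\be
y_j^{(i)}(t)=\exp\big[W_j^{(i)}(t)-W_j^{(i)}(t+2\epsilon)\big],\qquad t>-\epsilon.
\label{reflect}
\ee

Let $I$ be the union of the infinite bond clusters, so that $e(I)\ge0$. Let $A$ be the subgraph of $T$ induced on $\{i\in I:\xi_i\ge0\}$. Then $e(A)\ge\Gamma_+-\Gamma_-$. Here $\Gamma_+$ is the density of non-bond edges in $A$, and $\Gamma_-=\E[\chi_{\{\xi_o<0\}}k_o^I]$ bounds the density of bonds lost.

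Given end values $t,s>0$, the edge $oj$ is a non-bond with both ends in $I$ with probability
\be
\frac{f(t+s+2\epsilon)}{f(t-s)}\Big[1-\re^{\Phi_o^{(j)}(t)-\Phi_o^{(j)}(t+2\epsilon)}\Big]\Big[1-\re^{\Phi_j^{(o)}(s)-\Phi_j^{(o)}(s+2\epsilon)}\Big].
\ee
If both sides of the edge are infinite, both potentials have positive derivative on $(0,\infty)$. Fatou's lemma gives $\liminf_{\epsilon\to0}\Gamma_+/\epsilon^2>0$.

Now let $\xi_o=t\in(-\epsilon,0)$. We have $\int_{-a}^a|f(t-s)-f(t^*-s)|\rd s\le C\epsilon\min(a,1)$. Together with \eqref{layer}, this shows that $oj$ is a bond with probability at most $C\epsilon$. By \eqref{reflect}, $1-y_\ell^{(o)}(t)\le W_\ell^{(o)}(2\epsilon)$, which is $o(\epsilon)$ because $W_\ell^{(o)}$ is even and differentiable. So $oj$ is a bond of $I$ with probability at most
\be
\min\Big\{C\epsilon,\;W_j^{(o)}(2\epsilon)+C\epsilon\sum_{\ell\ne j}W_\ell^{(o)}(2\epsilon)\Big\}.
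\ee
By \eqref{Pbound}, $\PP(-\epsilon<\xi_o<0\,|\,T)\le Ck_o\epsilon$. The contribution of each tree to $\Gamma_-$ is therefore $o(\epsilon^2)$ and at most $Ck_o^2\epsilon^2$. Dominated convergence gives $\Gamma_-=o(\epsilon^2)$.

Thus $e(A)>0$ for small $\epsilon$. By Lemma~\ref{lemExcess}, $\{\xi\ge0\}$ has infinite clusters, a contradiction. \qed

\section{Analysis Near the Percolation Transition}
\label{appBeta}

We prove Theorem~\ref{thBeta}. Let $h$ lie in a small interval to the left of $h_c$, on which all constants are uniform. Put $t_0=h_c-1$ and $\alpha(h)=\E u(t_0)$, for an unconditioned branch. This is positive exactly when $h<h_c$.

\subsection{Dependence of the messages on the field}

Let $J=\re^{-W}u$. By \eqref{cavg}, $J$ is a constant multiple of $f*\phi$, where
\be
\phi=\chi_{[h,\infty)}\,\re^{-\mu U}\sum_\ell J_\ell\prod_{m\ne\ell}\re^{-W_m}\prod_{m<\ell}(1-u_m)
\ee
and $\ell,m$ run over the sub-branches. Induction along the iteration from $u\equiv1$ shows that $J$ and $\phi$ are tame. Lemma~\ref{lemTame} then gives
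\be
J(t)\le C(1+|t|)\,u(t_0),\qquad t\ge t_0.
\label{harnack}
\ee

In the massless case, where $h_c>0$, we also need
\be
\bar J(t):=\E J(t)\le C\alpha\,(1+t)^{-2},\qquad t\ge h.
\label{decay}
\ee
Finite branches have $W=u=0$. Follow an infinite branch to its first vertex with $\kappa\ge2$ infinite sub-branches. The number $n$ of edges traversed is geometric. It is independent of $\kappa$ and of these sub-branches, which are i.i.d.\ infinite branches. Let $f_n$ be the convolution of the normalized kernels of the $n$ edges. Dropping the level constraint at the intermediate vertices gives
\be
J(t)\le\frac{\int_h^\infty f_n(t-s)\sum_\ell J_\ell(s)\prod_{m\ne\ell}\re^{-W_m(s)}\,\rd s}{\int f_n(s)\,\re^{-\sum_mW_m(s)}\,\rd s}.
\ee
The density $f_n$ is even and unimodal, with first absolute moment at most $Cn$. By \eqref{Pbound}, the range $|s|\le1/\kappa$ contributes at least $1/(C\kappa n)$ to the denominator. Hence
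\be
\bar J(t)\le C\int_h^\infty\E[nf_n(t-s)]\,\gamma(s)\bar J(s)\,\rd s,\qquad\gamma(s)=\E\big[\kappa^2w_\infty(s)^{\kappa-1}\big].
\ee
Here $w_\infty(s)<1$ is the mean of $\re^{-W(s)}$ on infinite branches. The function $\gamma$ is bounded on $[h_c/2,\infty)$ and tends to zero at infinity.

Let $\psi(t)=(1+|t|)^{-2}+\zeta$ with $\zeta>0$, and let $X=\sup_{t\ge h}\bar J/\psi$, which is finite. Since $\psi(s)\le(1+|t-s|)^2\psi(t)$, we obtain $X\le C\sup_{s\ge h}\gamma\bar J/\psi$. Use \eqref{harnack} for bounded $s$ and $C\gamma(s)\le1/2$ for large $s$. This gives $X\le\max(C\alpha,X/2)$, with $C$ independent of $\zeta$. Letting $\zeta\to0$ proves \eqref{decay}.

\subsection{Differential inequalities}

Let $D_i^h$ be the number of neighbors of $i$ that start an infinite open path in their branch. Given $T$ and $\xi_o=t$, $D_o^h$ is a sum of independent Bernoulli variables with means $u_j^{(o)}(t)$. Write $\cE(h)=\cE(\{\xi\ge h\})$. For $h<h'$ we claim
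\be
\E\big[\chi_{\{h\le\xi_o<h'\}}(D_o^{h'}-1)_+\big]\le\cE(h)-\cE(h')\le\E\big[\chi_{\{h\le\xi_o<h'\}}(D_o^{h}-1)_+\big].
\label{russo}
\ee
For the first inequality, start with the infinite clusters at level $h'$. Add each vertex with $h\le\xi_i<h'$ and $D_i^{h'}\ge1$, together with its $D_i^{h'}$ edges to those clusters, and apply Lemma~\ref{lemExcess}. For the second, consider the subgraph induced on the vertices with $\xi_i\ge h$ and $D_i^h\ge2$. It has degrees $D_i^h$, so its value of $e$ is $\cE(h)$. Remove its vertices below $h'$ and apply the lemma again.

Next we show that
\be
\E\Big[\chi_{\{\xi_o\ge h\}}\binom{D_o^h}{r}\Big]\le C\alpha^r,\qquad r=1,3.
\label{moments}
\ee
Let $M=h$ if $h_c>0$, and $M=1$ otherwise. The range $h\le\xi_o<M$ occurs only in the second case. By \eqref{harnack} and \eqref{Wbound} it contributes at most $C\langle k^r\rangle\alpha^r$. By \eqref{Pbound} and independence of branches, the range $\xi_o\ge M$ contributes at most
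\be
C\sum_{k\ge r}p_kk^{r+1}w(M)^{k-r}\int_M^\infty\bar J(t)^r\,\E\re^{-\mu U(t)}\,\rd t.
\ee
The sum is finite since $w(M)<1$. The integral is at most $C\alpha^r$, by \eqref{harnack} in the massive case and by \eqref{decay} in the massless case. This proves \eqref{moments}. In the same way, the right side of \eqref{russo} is at most
\be
C\sum_{k\ge2}p_kk^3\int_h^{h'}w(t)^{k-2}\bar J(t)^2\,\rd t\le C(h'-h)\alpha(h)^2
\ee
under either hypothesis of the theorem.

For lower bounds fix $k\ge3$ with $p_k>0$. When $k_o=k$, the even function $\Phi_o$ is bounded by $C$ on $[0,|h|+1]$, so $\PP(\xi_o\ge h\,|\,T)\ge1/C$. Since $u(t)\ge u(t_0)$ for $t\ge h$, we get $\theta\ge\alpha/C$ and $\cE\ge\alpha^3/C$. On $[h,h']$ we also have $P_o(t)\ge1/(C\int\re^{-W_3})$, where $W_3$ belongs to the third branch. This bound is independent of the first two branches and has positive mean. So the left side of \eqref{russo} is at least $(h'-h)\alpha(h')^2/C$.

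Altogether $\theta\asymp\alpha$ and $\cE\asymp\alpha^3$, where $\asymp$ means equality up to bounded factors. The function $\cE$ is Lipschitz, and $-\cE'\asymp\cE^{2/3}$ almost everywhere. It is positive below $h_c$ and vanishes at $h_c$. Integration gives $\cE^{1/3}\asymp h_c-h$, and hence $\theta\asymp h_c-h$. \qed

\section{Large-$c$ Asymptotics of the Threshold}
\label{appLarge}

We prove Theorem~\ref{thLarge}. By scaling we may take $K=1$. Integration by parts gives $\E[\xi_oF_o(\vxi)]=1$, so by symmetry $\E|\xi_o-\xi_j|^p=2/(pc)$.

Let $Y$ have density $\pi\propto\re^{-(c-1)W}$ and variance $\sigma^2$. The difference $\xi_o-\xi_j$ has density proportional to $(\pi*\pi)(y)\re^{-|y|^p}$. An even log-concave density stays above half its maximum on an interval of the order of its standard deviation. So the density of $\xi_o-\xi_j$ is at most $C/\min(\sigma,1)$, and its $p$-th absolute moment is at least $\min(\sigma,1)^p/C$. Hence $\sigma\le Cc^{-1/p}$ for large $c$.

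Put $t_a=a(\ln c/c)^{1/p}$, with $a>0$ fixed. By log-concavity, $Y/t_a\to0$ in every $L^q$, $q<\infty$. Therefore
\be
W(t_a)=\ln\frac{\E\re^{-|Y|^p}}{\E\re^{-|t_a-Y|^p}}=(a^p+o(1))\frac{\ln c}{c}.
\ee
For $a>1$, Eq.~\eqref{upper} gives $\bar\lambda(t_a)=c^{1-a^p+o(1)}<1$, so $h_c\le t_a$.

For $a<a'<1$, use \eqref{rayleigh}, the monotonicity of the transition density, and $P_o(0)\ge\pi(0)\ge1/(C\sigma)$. They give
\be
\lambda(t_a)\ge(c-1)\PP(\xi_o\ge t_a)\ge(c-1)(t_{a'}-t_a)P_o(0)\,\re^{-cW(t_{a'})}\ge c^{1-(a')^p+o(1)}>1.
\ee
So $h_c>t_a$ by Theorem~\ref{thLambda}. \qed

\end{document}
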